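\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{Nathanson heights in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lift the coordinates of a point of $\Zp^n$ to $\{0,\dots,p-1\}$ and add them.  The \emph{Nathanson height} of a subspace is the smallest sum obtained from a nonzero point.  Batson proved that in codimension one, heights above $3p^{(n-1)/n}+1$ lie close to $p,p/2,p/3,\dots$, and he conjectured a limit set and a rate $O(p^{-1/n})$ for the normalized heights in every codimension.  We show that every height $h$ in codimension one satisfies $0\le h-p/b\le (b-1)^2/b$ with $b=\lceil p/h\rceil$, which is best possible.  We then extend Batson's theorem to arbitrary codimension, uniformly in $n$, with the optimal exponent in codimension two.  His conjecture is true in codimensions one and two, and false for large $n$ in every higher codimension.  Restricted to heights at most $p$, it is true in every codimension, and the rate $O(p^{-5/14})$ holds in all of them.
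\end{abstract}

\section{Introduction}

Fix a prime $p$ and write $\Zp=\Z/p\Z$.  For $v\in\Zp^n$, let $h_p(v)$ be the sum of the representatives in $\{0,\dots,p-1\}$ of the coordinates of $v$.  The \emph{Nathanson height} of a nonzero subspace $V\subseteq\Zp^n$ is
$$h_p(V)=\min\{h_p(v)\mid v\in V,\ v\ne0\}.$$
For $1\le m<n$, let $H_p^c(n,m)$ be the set of heights of the subspaces of codimension $m$.

These heights were introduced by Nathanson and Sullivan \cite{NS}.  Nathanson \cite{N} conjectured that the large heights of lines in $\Zp^2$ stay within bounded distance of $p,p/2,p/3,\dots$, and O'Bryant \cite{OB} proved an asymptotic version.  Batson \cite[Theorem 1.1]{Ba} settled the conjecture by showing that each $h\in H_p^c(n,1)$ satisfies either $h<3p^{(n-1)/n}+1$ or $0\le h-p/b<b$ for some $b\le\lceil p^{1/n}\rceil$.  The exceptional range grows with $n$, and it contains every height once $n\ge\log p$.  For the related problem of the orders of bases of cyclic groups, Dukes, Hegarty and Herke \cite{DHH} found similar clustering with no restriction on the size of the basis, but with unspecified constants.  Our first result has no exceptional range and the best possible error term.

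\begin{theorem}\label{thm:one}
Let $n\ge2$, let $V\subset\Zp^n$ have codimension one, and put $b=\lceil p/h_p(V)\rceil$.  Then
$$0\le h_p(V)-\frac pb\le\frac{(b-1)^2}{b}.$$
The upper bound is attained for all $n,b\ge2$ and all primes $p>(b-1)^3$ with $p\equiv-1\pmod b$.
\end{theorem}

To pass to higher codimension, let $h_\infty(a)$, for $a\in\Z^d\setminus\{0\}$, be the infimum of the sum of fractional parts $\{a_1\theta\}+\dots+\{a_d\theta\}$ over irrational $\theta$.  This sum is piecewise linear in $\theta$, so the definition agrees with that in \cite{Ba}.  Let $H_\infty(d)$ be the set of these values.  For example, $H_\infty(2)=\{0,1,\frac12,\frac13,\dots\}$.  Batson conjectured that
\begin{equation}\label{eq:conj}
d\Big(H_\infty(m+1),\tfrac1pH_p^c(n,m)\Big)=O(p^{-1/n})
\end{equation}
for all $1\le m<n$, where $d(\cdot,\cdot)$ is the Hausdorff distance.  His theorem says that a height lying in a gap of $pH_\infty(2)$ must be close to the bottom of the gap.  We prove this in every codimension.

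\begin{theorem}\label{thm:gap}
Put $\kappa_1=1/2$, $\kappa_2=3/4$, and $\kappa_m=9/5$ for $m\ge3$.  Let $(\alpha,\beta)\subset[0,1]$ be an interval disjoint from $H_\infty(m+1)$.  If $V\subset\Zp^n$ has codimension $m$ and $h_p(V)<\beta p$, then
$$h_p(V)\le\alpha p+C_m(\beta-\alpha)^{-\kappa_m},$$
where $C_m$ depends only on $m$.  The exponent $\kappa_m$ cannot be replaced by any number less than $1-2^{-m}$.  In particular, $\kappa_1$ and $\kappa_2$ are optimal.
\end{theorem}

The same method proves the conjecture for heights at most $p$, with an absolute exponent.  Without that restriction the conjecture is false.

\begin{theorem}\label{thm:conj}
Let $1\le m<n$.
\begin{enumerate}[(a)]
\item With an implied constant depending only on $m$,
$$d\Big(H_\infty(m+1)\cap[0,1],\ \tfrac1pH_p^c(n,m)\cap[0,1]\Big)=O(p^{-5/14}).$$
For $m=1$ this distance has exact order $p^{-2/3}$.
\item If $m\le2$, then \eqref{eq:conj} holds.
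\item There is an $n_0(m)$ such that, for $n\ge n_0(m)$, all heights are at most $p$, so that $\frac1pH_p^c(n,m)$ converges to $H_\infty(m+1)\cap[0,1]$.  If $m\ge3$, then \eqref{eq:conj} fails for these $n$.  If moreover $m$ is odd, it fails for all $n\ge m+2$.
\end{enumerate}
\end{theorem}

Heights greater than $p$ also cluster near a fixed countable set (Theorem \ref{thm:above}).

The closest earlier work in higher codimension comes from toric geometry.  If the generator of a line $V$ has no zero coordinate, then $h_p(V)/p$ is the minimal log discrepancy of a cyclic quotient singularity.  Borisov \cite{Bo} and Ambro \cite{A1} showed that such numbers accumulate only at values coming from lower dimensions.  Their proofs use a finiteness theorem of Lawrence \cite{L}; they work in a fixed dimension and give no rate.  We project to lattice polytopes of small dimension and use a theorem of Pikhurko \cite{P}, as Nill and Ziegler \cite{NZ} did for polytopes without interior lattice points.  Each new dimension can roughly square the volume of the polytope.  We offset this loss by using each unused dimension to add a unit fraction, which squares the error of an approximation.

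Section 2 contains the upper bounds that refute \eqref{eq:conj}, and Section 3 treats codimension one.  In Section 4 we construct elements of $H_\infty(m+1)$.  Section 5 develops the tools on lattice points and sumsets that are combined in Section 6.  Section 7 gives the lower bounds, and Section 8 lists what remains open.

\section{Coheight and upper bounds}

Throughout, implied constants in $O(\cdot)$, $\ll$ and $\asymp$ depend only on $m$, as do the thresholds for ``large'' and ``small.''  We write $|x|$ for the $\ell^1$ norm of a real vector, $|a|_p$ for the least absolute value of a representative of $a\in\Zp$, and $kS$ for the $k$-fold sumset of a subset $S$ of a finite group.

Let $V$ be the kernel of a matrix with columns $a_1,\dots,a_n\in\Zp^m$, and let $A$ be the set of columns.  A \emph{zero-sum} is a nonzero $x\in\Z_{\ge0}^n$ with $\sum x_ia_i=0$, and its length is $|x|$.  As in \cite{Ba}, the \emph{coheight} $h^c_p(A)$ is the least length of a zero-sum.  A zero-sum either lies in $p\Z^n$ or reduces to a nonzero point of $V$, so
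\begin{equation}\label{eq:dual}
h_p^c(A)=\min(h_p(V),p).
\end{equation}
Thus repeating a column preserves any height that is at most $p$.

A line in $\Zp^d$ has height at most $dp/2$, and at most $(d-1)p/2+1$ when $d$ is odd \cite[Lemma 2.2]{Ba}.  A subspace of codimension $m$ contains a line supported on $m+1$ coordinates.  Heights are therefore at most $p$ when $m=1$, and at most $p+1$ when $m=2$.  Subspaces of larger dimension obey stronger bounds.

\begin{lemma}\label{lem:upper}
Let $V\subset\Zp^n$ have codimension $m$.
\begin{enumerate}[(a)]
\item There is an $n_0(m)$ such that $h_p(V)\le p$ whenever $n\ge n_0(m)$.
\item If $m\ge3$ is odd, $n\ge m+2$ and $p$ is large, then $h_p(V)\le(\frac{m+1}2-\frac18)p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By a theorem of Alon and Dubiner \cite{AD}, there is a $c_m$ such that every sequence of at least $c_mp$ elements of $\Zp^m$ has $p$ terms with sum zero.  For $n\ge2c_m$, apply this to the sequence containing each column $p-1$ times.

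(b) Suppose $h_p(V)>(m-1)p/2+1$, and choose a plane $U\subseteq V$ supported on the first $m+2$ coordinates.  By the bound for lines in $\Zp^m$, no two of these coordinates vanish together at a nonzero point of $U$.  So the $m+2$ coordinates of a uniformly random $v\in U$ are uniform and pairwise independent, and $h_p(v)/p$ has variance $(m+2)(1-p^{-2})/12$.  With probability $1-O(1/p)$ none of them vanishes.  In that case $h_p(v)+h_p(-v)=(m+2)p$, so
$$\Big|\frac{h_p(v)}p-\frac{m+2}2\Big|\le\frac{m+2}2-\frac{h_p(V)}p.$$
The right side is therefore at least $\sqrt{5/12}-O(1/p)$, which exceeds $5/8$ for large $p$.
\end{proof}

\begin{remark}
The inclusion $H_p^c(n-1,m)\subseteq H_p^c(n,m)$ asserted in \cite[Lemma 2.1(b)]{Ba} thus fails for heights above $p$.  The subspace constructed there contains $(0,\dots,0,1,-1)$, which has height $p$.  This does not affect the results of \cite{Ba} on lines or on codimension one.
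\end{remark}

\section{Codimension one}

Multiplying $A\subseteq\Zp$ by a nonzero residue does not change its coheight.  We use this freely, and we identify integers with their residues.  The following construction comes from \cite[Lemma 4.1]{Ba}.  Put
$$\Phi(y)=\frac{p+(y-1)^2}{y}=\frac{p+1}y+y-2.$$

\begin{lemma}\label{lem:phi}
Let $y\in A$ be a positive integer.  Suppose that at most $y-1$ integers in $A\cap[1,y-1]$, repetitions allowed, have a sum $s\le p$ with $s\equiv p\pmod y$.  Then $h_p^c(A)\le\Phi(y)$.
\end{lemma}
\begin{proof}
Let there be $t$ terms, so $t\le s$.  Adding $(p-s)/y$ copies of $y$ gives a zero-sum of length $t+(p-s)/y\le(p+t(y-1))/y\le\Phi(y)$.
\end{proof}

To remove the dependence on $|A|$, we apply the pigeonhole principle to two elements at a time.

\begin{theorem}\label{thm:coheight}
Let $A\subseteq\Zp$ be nonempty, let $h=h_p^c(A)$, and let $b=\lceil p/h\rceil$.  Then $p/b\le h\le\Phi(b)$.
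\end{theorem}
\begin{proof}
The first inequality is immediate.  Put $M=b-1$ and suppose that $bh-p>M^2$.  Then $1<h<p$, so $M\ge1$ and $0\notin A$.  Since $Mh<p$, we have $h>bh-p$, and hence
$$h>M^2,\qquad p>M^3.$$
The function $\Phi$ is convex and takes the same value at $b$ and $(p+1)/b$.  Therefore
\begin{equation}\label{eq:convex}
\Phi(y)<h\quad\text{for } b\le y\le(p+1)/b.
\end{equation}

We first show that any $a,a'\in A$ satisfy $xa'=ya$ for some integers $1\le x,y\le M$.  Write $p=bd+\rho$ with $0\le\rho\le M$.  Then
$$bh\ge p+M^2+1=b(d+M-1)+\rho+2,$$
so $h\ge d+M$, with equality only if $\rho\le b-2$.  Consider the integer pairs $(i,j)$ with $0\le i\le d$, $0\le j\le M$ and $i+j<h$.  Their number is $b(d+1)$ if $h>d+M$, and $b(d+1)-1$ if $h=d+M$.  In both cases it exceeds $p$, so two pairs give the same value of $ia+ja'$.  Subtracting, we get $xa'=ya$ with $(x,y)\ne(0,0)$, $|x|\le M$, $|y|\le d$ and $|x-y|<h$.  If $xy\le0$, this is a zero-sum of length $|x-y|$, which is impossible.  So we may take $x$ and $y$ positive and coprime.  Suppose $y>M$.  Multiply $A$ so that $a=x$ and $a'=y$, and choose $0\le t<y$ with $tx\equiv p\pmod y$.  Since $tx\le dM<p$, Lemma \ref{lem:phi} gives $h\le\Phi(y)$, contrary to \eqref{eq:convex}.  Thus $y\le M$.

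Let $r(a',a)$ be the rational number $y/x$.  We have $r(a'',a')r(a',a)=r(a'',a)$, because clearing denominators gives two integers in $[1,M^3]$ that are congruent modulo $p$.  Hence there is an $a\in A$ with $r(a',a)\le1$ for all $a'\in A$.  After division by $a$, the set $A$ contains $1$ and consists of residues of fractions in $(0,1]$ with denominators at most $M$.

If the least common denominator were at most $M$, a multiple of $A$ would lie in $[1,M]$, giving $h\ge p/M>h$.  So we can select fractions from $A\setminus\{1\}$, one at a time, until their least common denominator $y$ first exceeds $M$.  Then $y=\lcm(y',x)$, where $y'\le M$ is the previous common denominator and $x\le M$ is the last denominator.  Since $x\ne y'$,
$$b\le y\le M(M-1)<p/b.$$
Multiply $A$ by $y$.  The selected fractions become integers in $[1,y-1]$.  Those before the last generate the subgroup of order $y'$ in $\Z/y\Z$, and the last generates the quotient, of order $y/y'\le x$.  Every residue modulo $y$ is therefore a sum of at most
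$$T=(y'-1)+(y/y'-1)\le\min(y-1,2M-3)$$
of these integers, and such a sum is less than $Ty$.

If $Ty\le p$, then Lemma \ref{lem:phi} contradicts \eqref{eq:convex}.  Otherwise $p<Ty<2M^3<2p$.  We then represent the residue of $2p$ and add copies of $y$ to reach $2p$.  This gives
$$h\le T+2p/y<3T\le6M-9\le M^2,$$
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Heights in codimension one are at most $p$, so the inequalities follow from \eqref{eq:dual} and Theorem \ref{thm:coheight}.  Now let $1\le a<b$ be coprime, let $p>(b-1)^2$, and choose $0\le j<b$ with $ja\equiv p\pmod b$.  The shortest representation of $p$ as a sum of copies of $a$ and $b$ uses $j$ copies of $a$.  A representation of a larger multiple of $p$ has length at least $2p/b>\Phi(b)$.  Hence
\begin{equation}\label{eq:pair}
h_p^c(\{a,b\})=\frac{p+j(b-a)}b.
\end{equation}
If $a=1$ and $p\equiv-1\pmod b$, this equals $\Phi(b)$.  Finally, $\lceil p/\Phi(b)\rceil=b$ when $p>(b-1)^3$.
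\end{proof}

\begin{corollary}\label{cor:one}
For large $p$ and all $n\ge2$, we have $d\big(H_\infty(2),\frac1pH_p^c(n,1)\big)\asymp p^{-2/3}$.
\end{corollary}
\begin{proof}
Let $h<p$ be a height, let $b=\lceil p/h\rceil$, and let $e=h-p/b$.  Then $e\le(b-1)^2/b$ and $e<p/(b(b-1))$, so $e^3<p$.  Thus $h/p$ is within $p^{-2/3}$ of $1/b$.

Conversely, $k=\lceil p/b\rceil$ is a height for each $b\ge1$.  This is clear for $b=1$.  For $2\le b\le\sqrt p$, use $a=b-1$ in \eqref{eq:pair}.  For $b>\sqrt p$, use $\{1,1-k\}$.  This set has a zero-sum of length $k$, while each shorter nonempty sum is a nonzero integer of absolute value at most $(k-1)^2<p$.  So every element of $H_\infty(2)$ is within $1/p$ of $\frac1pH_p^c(n,1)$.

For the lower bound, take a prime $b$ between $p^{1/3}/4$ and $p^{1/3}/2$.  The map $a\mapsto j$ in \eqref{eq:pair} permutes $\{1,\dots,b-1\}$, so some $a\le2b/3$ has $j\ge b/3$.  The resulting height exceeds $p/b$ by an amount between $b/9$ and $b$, whereas $p/(b-1)-p/b\ge8b$.
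\end{proof}

\section{Minimal points and unit fractions}

Call a vector \emph{positive} if all its coordinates are positive.  The following points appear in \cite{Bo,A1}.

\begin{definition}
A positive $y\in\mathbb{Q}^d$ is \emph{minimal} if $|y'|\ge|y|$ for every positive $y'\in\Z^d+\Z y$.  Its \emph{dimension} is $d$, its \emph{weight} is $|y|$, and its \emph{order} is the least common denominator of its coordinates.  The empty point is minimal, with weight $0$ and order $1$.  Let $W_m$ be the set of weights of the minimal points of dimension at most $m$.
\end{definition}

The coordinates of a minimal point are at most $1$.  Appending a unit fraction $1/N$ as a new coordinate preserves minimality.

Let $a\in\Z^d\setminus\{0\}$.  For $p>\max|a_i|$, the function $\sum\{a_i\theta\}$ is continuous at the fractions $1/p,\dots,(p-1)/p$, and these become dense in $[0,1]$.  Hence
\begin{equation}\label{eq:limit}
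h_\infty(a)=\lim_{p\to\infty}\tfrac1ph_p(\Zp a),
\end{equation}
as in \cite[Section 5]{Ba}.  The next lemma extends the construction of \cite[Lemma 5.1(b)]{Ba}.

\begin{lemma}\label{lem:realize}
Let $y$ be a minimal point of dimension $d\le m$, order $q$ and weight $t\le1$.  Then $t\in H_\infty(m+1)$.  If $p>q$ and $n>m$, there is an $h\in H_p^c(n,m)$ with $tp\le h\le\min(tp+q,p)$.
\end{lemma}
\begin{proof}
Let $a=(q,-qy_1,\dots,-qy_d,0,\dots,0)\in\Z^{m+1}$.  Suppose $q\theta=u-k$ with $k\in\Z$ and $0<u<1$.  The numbers $y_i'=\{(k-u)y_i\}+uy_i$ form a positive point $y'\in\Z^d+ky$, and
\begin{equation}\label{eq:circle}
\sum_i\{a_i\theta\}=|y'|+(1-t)u\ge t.
\end{equation}
When $k=1$ we have $y'=y$.  Letting $u\to0$ shows that $h_\infty(a)=t$.

If $p>q$, then \eqref{eq:circle} applies to every $\theta=j/p\notin\Z$, so $h_p(\Zp a)\ge tp$.  Choose $1\le\rho\le q$ with $\rho\equiv p\pmod q$.  Taking $j=(\rho-p)/q$ gives $k=1$ and $u=\rho/p$, so
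\begin{equation}\label{eq:rho}
h_p(\Zp a)\le tp+(1-t)\rho.
\end{equation}
This settles the case $n=m+1$.  For larger $n$, repeat a column.
\end{proof}

We will approximate by sums of unit fractions.  The greedy algorithm must be slowed down slightly to keep the denominators small.

\begin{lemma}\label{lem:egypt}
Let $j\ge1$, $0<e\le2^{-2^j}$ and $0<s\le\frac12e^{1/2^j}$.  Then $(s-e,s)$ contains a sum of at most $j$ unit fractions, possibly empty, whose denominators have product at most $12^j/e$.
\end{lemma}
\begin{proof}
Put $e_i=\frac12e^{1/2^i}$, so that $e_{i-1}=2e_i^2\le e_i/2$ for $1\le i\le j$.  If $s\le e_0$, take the empty sum.  Otherwise $e_{i-1}\le s\le e_i$ for some $1\le i\le j$.  Let $N=\lceil(s-e_{i-1}/2)^{-1}\rceil$.  Then $N\le3/s$ and
$$e_{i-1}/2\le s-1/N\le e_{i-1}/2+s^2\le e_{i-1}.$$
Repeat with $s-1/N$ and $i-1$ in place of $s$ and $i$.  After $i$ steps the remainder lies in $[e_0/2,e_0]$.  The denominators have product at most $(3/e_{i-1})\prod_{l=1}^{i-1}(6/e_l)=3\cdot12^{i-1}/e_0$.
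\end{proof}

\section{Lattice points and sumsets}

Let $0\le r\le m$, and let $u_1,\dots,u_n\in\Z^r$ span $\R^r$.  Let $\Gamma$ be the lattice and $K$ the cone that they generate, and put
$$P=\conv(0,u_1,\dots,u_n),\qquad D=\conv(\pm u_1,\dots,\pm u_n).$$
For $v\in K$, let $\ell(v)$ be the least $t\ge0$ with $v\in tP$.  A \emph{basis} $B$ is a set of $r$ linearly independent vectors among the $u_i$.  Its \emph{index} is $\Delta=[\Gamma:\Z B]$, and $Q$ denotes the largest index of a basis.  By Cramer's rule, the coordinates in $B$ of a point of $\Gamma$ lie in $\Delta^{-1}\Z$, and those of a point of $D$ are at most $Q/\Delta$ in absolute value.

Let $\lambda_B$ be the linear form that equals $1$ on $B$.  Call $B$ \emph{optimal} if $\lambda_B\le1$ on $P$.  In that case $\ell=\lambda_B$ on the cone of $B$.  Triangulating the facets of $P$ that do not contain $0$ shows that the cones of the optimal bases cover $K$.  When $r=0$, the only basis is empty, $Q=1$, and $\inte K=\{0\}$.

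\begin{lemma}\label{lem:segment}
Let $z\in\Gamma\cap\inte K$.
\begin{enumerate}[(a)]
\item For each $w\in D$, there is an optimal basis whose cone contains $z-sw$ for all $0\le s\le1/Q$.  Consequently $z+sD\subseteq(\ell(z)+rQs)P$ for these $s$.
\item If $z$ minimizes $\ell$ on $\Gamma\cap\inte K$, then $\ell(z)$ is the weight of a minimal point of dimension at most $r$ and order at most $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are finitely many optimal bases, so the cone of one of them, $B$, contains $z-sw$ for all sufficiently small $s\ge0$.  Use coordinates in $B$.  If $z_i=0$, then $w_i\le0$.  If $z_i>0$, then $z_i\ge1/\Delta\ge sw_i$ for $s\le1/Q$.  This proves the first claim, and the second follows from $|\lambda_B(w)|\le rQ$.

(b) Let $y$ list the nonzero coordinates of $z$ in an optimal basis whose cone contains $z$.  Then $|y|=\ell(z)$.  A positive $y'\in\Z^d+\Z y$ lists the nonzero coordinates of some $z'\in\Gamma$.  Since $z'-\varepsilon z\in K$ for some $\varepsilon>0$, we have $z'\in\inte K$.  Therefore $|y'|=\ell(z')\ge\ell(z)$.
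\end{proof}

\begin{definition}
Let $0<\eta\le t$.  A point $z\in\Gamma$ is \emph{$\eta$-deep at level $t$} if $z+\eta D\subseteq(t-\eta)P$.
\end{definition}

Such a point is also $\eta'$-deep for $0<\eta'<\eta$.  The next lemma is the main step.  It converts a gap among the weights into a deep point.

\begin{lemma}\label{lem:deep}
Let $r<m$ and $\tau=2^{r-m}$.  Let $(\alpha,\beta)\subset[0,1]$ have small length $\gamma$, and suppose that no minimal point of dimension at most $m$ and order at most $12^m(m+1)Q/\gamma$ has weight in $(\alpha,\beta)$.  Suppose also that $\ell(z)<\beta$ for some $z\in\Gamma\cap\inte K$.  Then there is an $\eta$-deep point at level $\beta$ with
$$\eta\gg\min\big(1/Q,(\gamma/Q)^\tau\big).$$
If $K$ is a half-line, then $\gamma/Q$ may be replaced by $\gamma$.
\end{lemma}
\begin{proof}
Let $z$ minimize $\ell$ on $\Gamma\cap\inte K$.  Since $\ell(z)<1$, the lattice polytope $P$ has an interior lattice point.  Pikhurko's theorem \cite[Theorem 4]{P} then gives a $w\in\Gamma\cap\inte P$ with $w-P\subseteq C(P-w)$, where $C$ depends only on $r$.  (If $r=0$, take $w=0$ and $C=1$.)  Put $c=1/(2C+2)$.  As $D\subseteq P-P\subseteq(C+1)(P-w)$, we have $w+cD+cP\subseteq P$.  Comparing support functions gives $w+cD\subseteq(1-c)P$.  It follows that
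\begin{equation}\label{eq:inherit}
\text{every point of }\Gamma\cap(tP+sw)\text{ is $cs$-deep at level $\beta$ if $t\ge0$, $s>0$ and $t+s\le\beta$.}
\end{equation}
Let $s_0=\varepsilon\min(1/Q,(\gamma/Q)^\tau)$ for a small constant $\varepsilon>0$, and suppose that no point is $cs_0$-deep at level $\beta$.

Choose $B$ for $z$ and $w$ as in Lemma \ref{lem:segment}(a).  Let $\Delta$ be its index, and put $\lambda=\lambda_B$ and $R=1-\lambda(w)$.  Then $c\le R\le(r+1)Q/\Delta$, and
$$g(s):=s+\ell(z-sw)=\ell(z)+Rs\qquad(0\le s\le1/Q).$$
By \eqref{eq:inherit}, $g(s_0)>\beta$.  So $g(s^*)=\beta$ for some $0<s^*<s_0$.  If $\varepsilon$ is small enough, then $s^*\le\frac12(\gamma/R)^\tau$.  Lemma \ref{lem:egypt}, with $e=\gamma/R$, now gives
$$s=\frac1{N_1}+\dots+\frac1{N_j},\qquad j\le m-r,\qquad N_1\cdots N_j\le12^mR/\gamma,\qquad\alpha<g(s)<\beta.$$
Lemma \ref{lem:segment}(b) shows that $g(0)\le\alpha$, so $j\ge1$.  Let $y$ list the nonzero coordinates of $z-sw$ in $B$, and put $Y=(y,1/N_1,\dots,1/N_j)$.  This point has dimension $d\le m$, weight $g(s)$, and order at most $\Delta N_1\cdots N_j\le12^m(m+1)Q/\gamma$.  By hypothesis it is not minimal.

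So there is a positive $(y',t_1,\dots,t_j)\in\Z^d+\Z Y$ of weight less than $g(s)$.  Each $t_l$ is at least $1/N_l$, so $s'=\sum t_l$ is at least $s$.  The linear map $(y',t)\mapsto\sum y'_iu_i+(\sum t_l)w$ sends $\Z^d$ into $\Gamma$ and $Y$ to $z$.  Hence
$$z'=\sum y_i'u_i+s'w\in\Gamma\cap\inte K.$$
Since $|y'|+s'<\beta$, \eqref{eq:inherit} forces $s'<s_0<1/Q$.  The coordinates of $z'$ in $B$ are therefore greater than $-1/\Delta$.  They lie in $\Delta^{-1}\Z$, so they are nonnegative, and $\ell(z')=\lambda(z')$.  But then
$$\ell(z')+Rs'=|y'|+s'<g(s)=\ell(z)+Rs,$$
so $\ell(z')<\ell(z)$.  This contradicts the choice of $z$.

If $K$ is a half-line, then $\lambda(w)\ge0$ and $R\le1$.  The same proof works with $s_0=\varepsilon\min(1/Q,\gamma^\tau)$.
\end{proof}

Next we pass from real to integer combinations at a cost independent of $n$.  The second half of the proof is the proximity argument of Eisenbrand and Weismantel \cite{EW}.  It uses the Steinitz lemma \cite{GS}: in an $r$-dimensional normed space, vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $r$.

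\begin{lemma}\label{lem:round}
If $v\in\Gamma$ and $v+r(r+1)QD\subseteq K$, then $v=\sum x_iu_i$ for some $x\in\Z^n_{\ge0}$ with $|x|\le\ell(v)+O(Q)$.
\end{lemma}
\begin{proof}
We may assume $r\ge1$.  Let $B$ have index $Q$, so the points of $D$ have coordinates in $[-1,1]$.  Let $b\in rD$ be the sum of the vectors of $B$.  Then $v-(Q+r)b\in K$.  Write this point as a nonnegative combination of $r$ of the $u_i$ and round the coefficients down.  The remainder lies in $\Gamma\cap rD$.  The $u_i$ generate the group $\Gamma/\Z B$ of order $Q$, so subtracting fewer than $Q$ of them, with repetition, moves the remainder into $\Z B$.  Its coordinates are then at least $-(Q+r)$.  Adding back $(Q+r)b$ shows that $v$ is a nonnegative integer combination of the $u_i$.

Let $x^*\in\R^n_{\ge0}$ represent $v$, with $|x^*|=\ell(v)$ and at most $r$ nonzero entries.  Among the $x\in\Z_{\ge0}^n$ that represent $v$, choose one minimizing $|x-x^*|$.  Round $x-x^*$ toward zero to write $x-x^*=y+f$, where $y\in\Z^n$ and $f$ has at most $r$ nonzero entries, all in $(-1,1)$.  Take $|y_i|$ copies of $\operatorname{sgn}(y_i)u_i$ for each $i$, together with the nonzero vectors $f_iu_i$.  These lie in $D$ and sum to zero.  Order them by the Steinitz lemma, with $D$ as unit ball, and then delete the $f_iu_i$.  The $|y|+1$ remaining partial sums, including the empty one, lie in $\Gamma\cap2rD$.

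Each coset of $\Z B$ meets $2rD$ in at most $(4r+1)^r$ points.  So if $|y|\ge(4r+1)^rQ$, two partial sums coincide.  This gives a nonzero $y'\in\Z^n$ with $\sum y_i'u_i=0$ and each $y_i'$ between $0$ and $y_i$.  Then $x-y'$ is nonnegative and closer to $x^*$, a contradiction.  Thus $|x-x^*|\ll Q$.
\end{proof}

The last lemma produces small linear forms, again with no dependence on $n$.  It combines Bogolyubov's method with the polynomial growth of iterated sumsets, in the manner of Green and Ruzsa \cite{GR} and Sanders \cite{Sa}.  We use two standard facts \cite{TV}.  The Pl\"unnecke--Ruzsa inequality states that $|2T|\le L|T|$ implies $|aT-bT|\le L^{a+b}|T|$.  Ruzsa's triangle inequality states that $|U-U'|\,|T|\le|U+T|\,|U'+T|$.

\begin{lemma}\label{lem:bohr}
Let $G$ be a vector space of dimension at most $m$ over $\Zp$, let $0\in S\subseteq G$, and let $F\subseteq G$ be a nonzero subspace.  If $k$ is an integer with $\sqrt p\le k\le p$, then either $kS$ contains a coset of $F$, or some linear form $\xi$ on $G$ that does not vanish on $F$ satisfies $|\xi(a)|_p\ll p/k$ for all $a\in S$.
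\end{lemma}
\begin{proof}
The second alternative is trivial for bounded $p$, so let $p$ be large.  Since $|G|\le p^m$, there is a power of two $i\le p^{1/4}$ such that $T=iS$ satisfies $|2T|\ll|T|$.  Choose a maximal $X\subseteq2T-T$ containing $0$ for which the sets $x+T$, $x\in X$, are disjoint.  Then $|X|\le|3T-T|/|T|\ll1$ and $2T-T\subseteq X+T-T$.  By induction, $(t+1)T-T\subseteq tX+T-T$ for all $t\ge1$.

Put $N=|X|+1$.  Writing each $x\in X$ as $x^+-x^-$ with $x^+\in2T$ and $x^-\in T$, we see that $X+\sum_xx^-\subseteq NT$.  So $2NtT$ contains a translate of $tX+T$.  Also, $12NtX$ is covered by $O(1)$ translates of $tX$, as one sees by rounding multiplicities down to multiples of $\lceil t/|X|\rceil$.  Hence
$$|12NtT|\ll|tX+T-T|\le|tX+T|\frac{|2T-T|}{|T|}\ll|2NtT|.$$
Choose $t$ so that $J=2Nti$ lies in $[k/12,k/6]$.  Then $|6JS|\ll|JS|$.  For some $J\le J'<2J$, the set $E=J'S$ therefore satisfies
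$$|E+S|-|E|\ll|E|/k,\qquad|3E|\ll|E|,\qquad3E\subseteq kS.$$

Let $\omega=e^{2\pi\sqrt{-1}/p}$ and $\varphi(\xi)=|E|^{-1}\sum_{x\in E}\omega^{\xi(x)}$.  For $a\in S$, the sets $E$ and $E+a$ differ in $O(|E|/k)$ points, so $|\varphi(\xi)|\,|1-\omega^{\xi(a)}|\ll1/k$.  Put $\varepsilon=|E|/(3|3E|)\gg1$.  If $|\varphi(\xi)|\ge\varepsilon$ for some $\xi$ that does not vanish on $F$, the second alternative holds.

Otherwise, let $\nu(x)$ be the probability that three independent uniform elements of $E$ have sum $x$.  For $f\in F$, Fourier inversion and Parseval's identity give
$$|\nu(x+f)-\nu(x)|\le\frac{2\varepsilon}{|G|}\sum_\xi|\varphi(\xi)|^2=\frac{2\varepsilon}{|E|}<\frac1{|3E|}.$$
Some $x$ has $\nu(x)\ge1/|3E|$, and for this $x$ we get $x+F\subseteq3E\subseteq kS$.
\end{proof}

\section{Arbitrary codimension}

All the remaining upper bounds follow from one proposition.

\begin{prop}\label{prop:main}
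There is a $\gamma_0=\gamma_0(m)>0$ with the following property.  Let $0\le\alpha<\beta$ and $\gamma=\beta-\alpha\le\gamma_0$.  Assume one of the following:
\begin{enumerate}
\item[(A)] $\beta\le1$, $\kappa=\kappa_m$, and no minimal point of dimension at most $m$ and order at most $\gamma^{-9/5}$ has weight in $(\alpha,\beta)$;
\item[(B)] $\alpha\ge1$, $m\ge3$, $\kappa=m-1$, and $(\alpha,\beta)$ is disjoint from $W_m$.
\end{enumerate}
If $V\subset\Zp^n$ has codimension $m$ and $h_p(V)<\beta p$, then $h_p(V)\le\alpha p+O(\gamma^{-\kappa})$.
\end{prop}
\begin{proof}
Put $h=h_p(V)$.  We may assume that $h>\alpha p$.  Since $h-\alpha p<\gamma p$, we may also assume that
\begin{equation}\label{eq:plarge}
p\ge C\gamma^{-1-\kappa}
\end{equation}
for a large constant $C$.  The implied constants below do not depend on $C$ or $\gamma_0$, which are chosen last.

Take a point of $V$ of height $h$, and discard the columns at which its coordinates vanish.  This does not change the height, and there is now a positive zero-sum $x^0$ of length $h$.  Let $G$ be the span of the remaining columns $a_1,\dots,a_n$.  Put $I=\{1\}$ in case (A) and $I=\{1,\dots,n\}$ in case (B).  Then $|I|p>h$, and $|I|\ll1$ by Lemma \ref{lem:upper}(a).  Consequently,
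\begin{equation}\label{eq:admissible}
\text{every zero-sum $x$ with $x_i\ge1$ for all $i\in I$ has length at least $h$.}
\end{equation}

For $0\le r\le m$, put $\tau=2^{r-m}$ and define $\sigma_r$ by the table below.  The third column is $\theta_r=\sigma_{r+1}-\sigma_r$, for $r<m$.
$$\begin{array}{l|c|c}
&\sigma_r&\theta_r\\ \hline
\text{(A), }m\le2&\tau-2^{-m}&\tau\\
\text{(A), }m\ge3&\tau+2\tau^2/5&\tau+6\tau^2/5\\
\text{(B)}&r\tau/2&\sigma_r+\tau
\end{array}$$
In each case $\kappa=\max(\sigma_m,2\sigma_m-1)$, and the $\theta_r$ are strictly increasing and at most $(1+\kappa)/3$.

We will construct a basis $\xi_1,\xi_2,\dots$ of the dual of $G$ such that $|\xi_l(a_i)|_p\ll\gamma^{-\theta_{l-1}}$ for all $l$ and $i$.  Suppose that independent forms $\xi_1,\dots,\xi_r$ with these bounds have been found.  Let $u_i\in\Z^r$ consist of the representatives of least absolute value of $\xi_1(a_i),\dots,\xi_r(a_i)$.  The $u_i$ span $\Zp^r$ modulo $p$.  So the notation of Section 5 applies, the index of $\Gamma$ in $\Z^r$ is prime to $p$, and $\Gamma\cap p\Z^r=p\Gamma$.  The point $p^{-1}\sum x_i^0u_i$ therefore lies in $\Gamma\cap\inte K$, and $\ell$ is less than $\beta$ there.  Expanding a determinant gives
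$$Q\ll\gamma^{-\sigma_r}.$$
Write $u_I=\sum_{i\in I}u_i$.

\medskip
\emph{Step 1: if $r<m$, there is an $\eta$-deep point at level $\alpha$ with $\eta\asymp\gamma^{\theta_r}$.}

In case (A) we have $\theta_r<1$, so it is enough to find such a point at level $\beta$.  Indeed, if $\eta\ge2\gamma$, an $\eta$-deep point at level $\beta$ is $\eta/2$-deep at level $\alpha$.  Lemma \ref{lem:deep} applies because $Q/\gamma\ll\gamma^{-8/5}$.  For $m\ge3$ it gives the claim, since $\tau\le1/2$ implies
$$\max\big(\sigma_r,(1+\sigma_r)\tau\big)\le\theta_r.$$
For $m\le2$ and $r=0$ it gives the claim because $Q=1$.  In particular, $\beta\gg\gamma^{1/4}$ when $m=2$.  There remains the case $m=2$, $r=1$, where $Q\ll\gamma^{-1/4}$.  If $K$ is a half-line, use the last sentence of the lemma.  If $K=\R$, then $D\subseteq QP$, so $0$ is $\beta/(Q+1)$-deep at level $\beta$, and $\beta/(Q+1)\gg\gamma^{1/2}$.

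In case (B), let $z$ minimize $\ell$ on $\Gamma\cap\inte K$.  By Lemma \ref{lem:segment}(b), the sum of $\ell(z)$ and any $m-r$ or fewer unit fractions lies in $W_m$.  Lemma \ref{lem:egypt} with $e=\gamma$ therefore forces $\beta-\ell(z)>\gamma^\tau/2$, so $\alpha-\ell(z)\ge\gamma^\tau/4$.  By Lemma \ref{lem:segment}(a), $z$ is $\eta$-deep at level $\alpha$ for all $\eta\le\gamma^\tau/(4(r+1)Q)$.  This proves the claim.

\medskip
\emph{Step 2: if $r<\dim G$, the form $\xi_{r+1}$ exists.}

Let $z$ and $\eta$ be as in Step 1.  Let $F$ be the common kernel of $\xi_1,\dots,\xi_r$, let $S=\{0,a_1,\dots,a_n\}$, and let $k=\lfloor\eta p/4\rfloor$.  By \eqref{eq:plarge}, $\eta\gg p^{-1/3}$, so $\sqrt p\le k\le p$.  The second alternative of Lemma \ref{lem:bohr} gives the required form.  It remains to rule out the first.

Suppose $g+F\subseteq kS$.  Each element of $g+F$ equals $\sum y_ia_i$ for some $y\in\Z_{\ge0}^n$ with $|y|\le k$.  The corresponding vectors $\sum y_iu_i$ are congruent to one another modulo $p$.  If $r\ge1$, their entries are $O(\gamma^{\theta_r-\theta_{r-1}}p)$, hence less than $p/2$ in absolute value.  So for every $r$ they all equal a single $v_0\in\Gamma\cap kD$.

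Put $v=pz-v_0-u_I$.  Since $Q/\eta\ll\gamma^{-\sigma_{r+1}}$, \eqref{eq:plarge} gives $Q\ll\eta p/C$.  Thus
$$v+r(r+1)QD\subseteq p(z+\eta D)\subseteq(\alpha-\eta)pP.$$
By Lemma \ref{lem:round}, $v=\sum x_iu_i$ with $x\in\Z^n_{\ge0}$ and $|x|\le(\alpha-\eta)p+O(Q)$.  The forms $\xi_1,\dots,\xi_r$ send $\sum x_ia_i+\sum_{i\in I}a_i+g$ to the residue of $v+u_I+v_0=pz$, so this element lies in $F$.  We can therefore choose $y$ as above with
$$\sum_i(x_i+y_i)a_i+\sum_{i\in I}a_i=0.$$
This zero-sum has length at most $(\alpha-3\eta/4)p+O(Q)<\alpha p<h$, contradicting \eqref{eq:admissible}.

\medskip
\emph{Step 3: conclusion.}

We may now take $r=\dim G$, so that $(\xi_1,\dots,\xi_r)$ is injective on $G$.  Let $z$ minimize $\ell$ on $\Gamma\cap\inte K$.  By Lemma \ref{lem:segment}(b), $\ell(z)$ is the weight of a minimal point of order at most $Q\ll\gamma^{-\sigma_m}$, and $\sigma_m\le7/5$ in case (A).  Since $\ell(z)<\beta$, the hypothesis gives $\ell(z)\le\alpha$.

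Put $v=pz-u_I$.  By \eqref{eq:plarge}, $Q^2\ll p/C$.  Lemma \ref{lem:segment}(a) therefore shows that $v+r(r+1)QD\subseteq K$ and $\ell(v)\le\alpha p+O(Q)$.  By Lemma \ref{lem:round}, $v=\sum x_iu_i$ with $x\in\Z^n_{\ge0}$ and $|x|\le\alpha p+O(Q)$.  Then $\sum x_ia_i+\sum_{i\in I}a_i=0$, so \eqref{eq:admissible} gives $h\le\alpha p+O(\gamma^{-\sigma_m})$.  As $\sigma_m\le\kappa$, the proof is complete.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:gap}]
By Lemma \ref{lem:realize}, $(\alpha,\beta)$ is disjoint from $W_m$.  If $\beta-\alpha\le\gamma_0$, apply Proposition \ref{prop:main}.  Otherwise put $\mu=h_p(V)/p$.  If $\mu<\alpha+\gamma_0$, apply the proposition to $(\alpha,\alpha+\gamma_0)$.  If not, apply it to $(\mu-\gamma_0/2,\min(\beta,\mu+\gamma_0/2))$, which gives $p\ll1$.  In both cases $h_p(V)\le\alpha p+O(1)$.
\end{proof}

The next result covers all heights.  The set $W_m$ contains no infinite increasing sequence \cite[Section 3]{A1}, so its closure is countable.

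\begin{theorem}\label{thm:above}
Let $V\subset\Zp^n$ have codimension $m$, and put $\mu=h_p(V)/p$.  If $\mu\le1$, then $\mu$ is within $O(p^{-1/(1+\kappa_m)})$ of $W_m\cap[0,1]$.  If $\mu>1$, then $\mu$ is within $O(p^{-1/m})$ of $W_m$.
\end{theorem}
\begin{proof}
Note that $0,1\in W_m$.  If $\mu>1$ and $m\le2$, then $\mu=1+1/p$ and we are done.  Otherwise let $\delta$ be the smaller of $\gamma_0/2$ and the distance from $\mu$ to $W_m$, and assume $\delta>0$.  The interval $(\mu-\delta,\mu+\delta)$ satisfies (A) if $\mu\le1$ and (B) if $\mu>1$.  Proposition \ref{prop:main} gives $\delta p\ll\delta^{-\kappa}$, that is, $\delta\ll p^{-1/(1+\kappa)}$.  Since $\mu\ll1$, the distance from $\mu$ to $W_m$ is $O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
(a) The statement for $m=1$ is Corollary \ref{cor:one}.  In general, Theorem \ref{thm:above} and Lemma \ref{lem:realize} place each element of $\frac1pH_p^c(n,m)\cap[0,1]$ within $O(p^{-5/14})$ of $H_\infty(m+1)\cap[0,1]$.

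Conversely, let $t\in H_\infty(m+1)\cap[0,1]$, let $p$ be large, and put $\delta=p^{-5/14}$.  We claim that some minimal point of dimension at most $m$ and order at most $\delta^{-9/5}=p^{9/14}$ has a weight in $[0,1]$ within $\delta$ of $t$.  If $t$ is within $\delta$ of $0$ or $1$, use the empty point or the point $(1)$.  Otherwise, if the claim fails, $(t-\delta,t+\delta)$ satisfies (A).  By \eqref{eq:limit}, there are lines in $\Z_{p'}^{m+1}$ with heights $(t+o(1))p'$ as the prime $p'$ tends to infinity.  Proposition \ref{prop:main} bounds these heights by $(t-\delta)p'+O(\delta^{-\kappa_m})$, a contradiction.  This proves the claim.  Lemma \ref{lem:realize} now gives an $h\in H^c_p(n,m)$ with $h\le p$ and $|h/p-t|\le2\delta$.

(b) For $m=1$, use Corollary \ref{cor:one}.  For $m=2$, all heights are at most $p+1$, so $H_\infty(3)\subseteq[0,1]$ by \eqref{eq:limit}.  The result follows from (a), since $5/14>1/3\ge1/n$.

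(c) The first assertion follows from (a) and Lemma \ref{lem:upper}(a).  A vector made of $j\ge1$ pairs $(1,-1)$, followed by zeros, has $h_\infty=j$.  So $H_\infty(m+1)$ contains $2$ when $m\ge3$, and it contains $(m+1)/2$ when $m$ is odd.  By Lemma \ref{lem:upper}, the distance in \eqref{eq:conj} is at least $1/8$ for large $p$ in the stated cases.
\end{proof}

\section{Lower bounds}

Fix an integer $s\ge2$.  Define $q_0=1$, $b_i=sq_{i-1}+1$ and $q_i=q_{i-1}b_i$.  The $b_i$ are pairwise coprime, $q_m\asymp s^{2^m-1}$, and
$$\frac1{b_1}+\dots+\frac1{b_d}=\frac1s-\frac1{sq_d}.$$
These sums border large gaps.  The following lemma is a form of an approximation theorem of Ambro \cite[Section 4]{A2}.  We include a proof, which uses the product-sum inequalities of Averkov \cite{Av} and an argument of Soundararajan \cite{So}.

\begin{lemma}\label{lem:sylvester}
The interval $\big(\frac1s-\frac1{sq_m},\frac1s\big)$ is disjoint from $W_m$.
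\end{lemma}
\begin{proof}
Let $y$ be minimal, with $y_1\ge\dots\ge y_d$, $d\le m$ and $|y|<1/s$.  We claim that
\begin{equation}\label{eq:productsum}
y_1\cdots y_l\le1-s(y_1+\dots+y_l)\qquad(1\le l\le d).
\end{equation}
The $l$ linear forms $z_i/y_i-s(z_1+\dots+z_l)$ have determinant equal to the right side divided by the left side.  If this is less than $1$, Minkowski's theorem gives a nonzero $z\in\Z^l$ with $|z_i-ky_i|<y_i$ for all $i\le l$, where $k=s\sum z_i$.  Since $y_i\le1$, we have $k\ne0$, and we may assume $k>0$.  Extend $z$ by zeros.  Then $(k+1)y-z$ is positive and has weight $|y|+k(|y|-1/s)<|y|$, a contradiction.

We now show by induction on $d$ that every positive nonincreasing sequence satisfying \eqref{eq:productsum} has $\sum_{i\le d}y_i\le\sum_{i\le d}1/b_i$.  If $y_1\cdots y_d\ge1/q_d$, this follows from \eqref{eq:productsum} with $l=d$.  Otherwise let $l$ be the largest index with $\prod_{i=l}^db_iy_i<1$.  Then $\prod_{i=l}^kb_iy_i<1$ for all $l\le k\le d$.  Summation by parts gives the last inequality in
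$$\sum_{i=l}^d\Big(\frac1{b_i}-y_i\Big)\ge\sum_{i=l}^dy_i\log\frac1{b_iy_i}\ge0.$$
The inductive hypothesis handles the first $l-1$ terms.
\end{proof}

The following theorem completes the proof of Theorem \ref{thm:gap}.

\begin{theorem}\label{thm:lower}
Let $1\le m<n$.  The inequality in Theorem \ref{thm:gap} fails for every exponent less than $1-2^{-m}$.  Moreover, for infinitely many primes $p$, some element of $\frac1pH_p^c(n,m)\cap[0,1]$ is at distance $\gg p^{-2^m/(2^{m+1}-1)}$ from $H_\infty(m+1)$.
\end{theorem}
\begin{proof}
Let $s$ be large, put $q=q_m$, and let $(\alpha,\beta)$ be the interval of Lemma \ref{lem:sylvester}.  Its length is $\gamma=1/(sq)\asymp s^{-2^m}$.  By Proposition \ref{prop:main} and \eqref{eq:limit}, it is disjoint from $H_\infty(m+1)$.

Apply the construction of Lemma \ref{lem:realize} to $y=(1/b_1,\dots,1/b_m)$, which has order $q$ and weight $\alpha$.  Take $p>q^2$, and let $\theta=j/p$ in \eqref{eq:circle}.  If $y'\ne y$, then $p|y'|\ge\alpha p+p/b_m>\alpha p+q$.  If $y'=y$, then $k\equiv1\pmod q$, so $pu=qj+kp\equiv\rho\pmod q$ and $pu\ge\rho$.  Hence \eqref{eq:rho} is an equality, and
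$$h=\alpha p+(1-\alpha)\rho\in H_p^c(n,m).$$
For a sufficiently large prime $p\equiv-1\pmod q$, we have $h<\beta p$ and $h-\alpha p\gg q\asymp\gamma^{-(1-2^{-m})}$.  This proves the first statement.

There are $\gg sq^2/\log q$ primes in $[2sq^2,4sq^2]$.  By the Brun--Titchmarsh inequality, an interval of length $\varepsilon q\ge2$ contains $O(\varepsilon q/\log(\varepsilon q))$ primes.  So only $O(\varepsilon sq^2/\log(\varepsilon q))$ of these primes have $\rho<\varepsilon q$.  For a small fixed $\varepsilon$ and all large $s$, one of them therefore has $\rho\ge\varepsilon q$.  For this prime,
$$\varepsilon\gamma/8\le h/p-\alpha\le\gamma/2.$$
Since $p\asymp s^{2^{m+1}-1}$, the second statement follows.
\end{proof}

In codimension two, Theorems \ref{thm:above} and \ref{thm:lower} match.  Every height is within $O(p^{3/7})$ of $pH_\infty(3)$, and the exponent $3/7$ cannot be lowered.

\section{Conclusion and open problems}

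The normalized heights in $[0,1]$ converge to $H_\infty(m+1)\cap[0,1]$ in every codimension, with an exponent independent of $m$ and $n$.  For $m\ge3$ we have not found the best exponent in Theorem \ref{thm:gap}, which lies between $1-2^{-m}$ and $9/5$.  Is the lower value correct?  The loss in our argument comes from the factor $R$ in the proof of Lemma \ref{lem:deep}.

For $m\ge3$, heights greater than $p$ can occur only for finitely many $n$.  They cluster near $pW_m$, but we have not determined their limit set.  In particular, \eqref{eq:conj} remains open above height $p$ for lines, that is, for $n=m+1\ge4$.  For even $m\ge4$ we also do not know the least $n$ at which it fails.

\end{document}
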